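\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Rn}{\mathcal{R}}
\newcommand{\RS}{\mathcal{S}}
\newcommand{\RT}{\mathcal{T}}
\newcommand{\RU}{\mathcal{U}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\Gd}{\mathcal{G}}
\newcommand{\B}{\mathrel{\mathcal{B}}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\CCSP}{\mathrm{CCSP}_{\rt}^{\theta}}
\newcommand{\CCSPt}{\mathrm{CCSP}_{\rt}}
\newcommand{\go}[1]{\xrightarrow{#1}}
\newcommand{\sgo}[1]{\xrightarrow{#1}_{\RS}}
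\newcommand{\rec}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\bis}{\mathrel{\underline{\leftrightarrow}}}
\newcommand{\rb}{\bis_{r}}
\newcommand{\xb}[1]{\bis_{r}^{#1}}
\newcommand{\pl}{\mathbin{\|_S}}
\newcommand{\Ax}{\mathit{Ax}}

\title{Axiomatising Reactive Bisimilarity\\ in the Presence of Unguarded Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives sound and complete axiomatisations of strong reactive bisimilarity and strong
bisimilarity for all processes of a standard process algebra with time-outs, without any
guardedness requirement. It also shows that, as soon as there is a visible action, the conditional
axiom that separates the two axiomatisations cannot be traded for finitely many equations, even if
these may use guarded recursion.
\end{abstract}

\section{Introduction}

A time-out transition \cite{vG21} is an unobservable step that a system may take only when its
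environment leaves it nothing else to do. \emph{Strong reactive bisimilarity}, $\rb$, adapts strong
bisimilarity, $\bis$, to such transitions. It is due to van Glabbeek \cite{vG23}, who proved it to
be a congruence for the process algebra $\CCSP$ and supplied an axiomatisation that is complete for
processes with \emph{guarded} recursion. That axiomatisation has two conditional axioms. One is the
recursive specification principle RSP, which expresses that guarded specifications have unique
solutions. The other is the reactive approximation axiom RA, which equates two processes if they
are equal in each environment in which a time-out might occur.

Guardedness is also assumed in the related completeness theorems for ACP \cite{GM20}, for strong
bisimilarity on GSOS languages \cite{vG25}, and for the branching variants of reactive bisimilarity
\cite{RG24a,RG24b}. The assumption costs expressiveness. Guarded $\CCSP$ denotes only the finitely
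branching processes, whereas the full language denotes all countably branching ones \cite{vG23}.

For finite specifications built from prefixing and choice, Milner \cite{Mi84} removes unguarded
recursion with the law $\rec{x}{\{x=E+x\}}=\rec{x}{\{x=E\}}$. This law does not apply when an
unguarded variable lies in the scope of parallel composition, abstraction or renaming, as in
$x=a.0+\Rn(x\pl x)$. Such an occurrence contributes transitions, and cannot simply be deleted. Nor
does the law apply to an infinite unguarded chain, such as $\{x_i=x_{i+1}\mid i\in\IN\}$.

The present paper axiomatises $\rb$ and $\bis$ on \emph{all} $\CCSP$ processes. No operators are
added. The familiar laws for the operators are extended to countable sums, which are definable in
the language, and supplemented with four simple equations. The essential addition is one
conditional axiom, the \emph{mutual solution principle} (MSP). Writing $P\leq Q$ for $P+Q=Q$, call a
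tuple $\nu$ of processes a \emph{pre-fixed point} of a specification $\RS$ if $\RS[\nu]\leq\nu$. The
principle says that two specifications denote the same processes if the default solution of each is
a pre-fixed point of the other.

For least fixed points of monotone functions this would follow by two applications of Park
induction \cite{Pa69}. Here, however, prefixing and parallel composition are not monotone, and Park
induction is unsound: $\rec{y}{\{y=a.y+b.0\}}$ is a pre-fixed point of $\{x=a.x\}$, yet does not lie
above its default solution. The symmetric consequence of Park induction nevertheless survives.

The axiomatisations of $\rb$ and $\bis$ differ only in RA, which has a premise for every set of
visible actions. One would prefer to capture the difference by a few equations, such as
$\tau.x+\rt.y=\tau.x$. Van Glabbeek lists several equations of this kind, and exhibits a law that
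does not follow from them. I show that no finite list of equations, recursion-free or with guarded
recursion, suffices. This holds for every nonempty alphabet, already for finite processes, and even
when all of strong bisimilarity, RSP and MSP are granted. The obstacle is thus independent of the
non-finite axiomatisability of strong bisimilarity in the presence of parallel composition
\cite{Mo90} or priorities \cite{ACFI08}.

Sections~\ref{sec:reactive} and~\ref{sec:ccsp} recall what is needed from \cite{vG23}.
Section~\ref{sec:msp} proves MSP sound. The proof transfers transitions of the unfoldings of a
specification to other solutions, an idea that is also central to the unique-solution theorems of
Durier, Hirschkoff \& Sangiorgi \cite{DHS19}. Section~\ref{sec:axioms} establishes completeness
(Theorem~\ref{thm:complete}). Its main step brings every process in head normal form. From there I
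use the method of canonical solutions \cite{GF20,LY20}, in a shortened form of the argument of
\cite{vG23}. Section~\ref{sec:ra} proves the necessity of RA (Theorem~\ref{thm:ra}), and
Section~\ref{sec:conclusion} lists some remaining questions.

\section{Reactive bisimilarity}\label{sec:reactive}

Transitions are labelled with elements of $Act=A\uplus\{\tau,\rt\}$, where $A$ contains the visible
actions, $\tau$ is the hidden action and $\rt$ the time-out. Let
$\I(P):=\{\alpha\in A\cup\{\tau\}\mid P\go{\alpha}\}$. I call $P$ \emph{stable} if
$\tau\notin\I(P)$, and \emph{idle in} $X\subseteq A$ if $\I(P)\cap(X\cup\{\tau\})=\emptyset$.
Strong bisimilarity $\bis$ is defined as usual, treating all labels alike.

\begin{definition}[\cite{vG23}]\label{df:reactive}
The relations $\rb$ and $\xb{X}$, for $X\subseteq A$, form the largest family of symmetric
relations such that
\begin{enumerate}[label=(B\arabic*)]
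\item if $P\rb Q$ and $P\go{\tau}P'$, then $Q\go{\tau}Q'$ for some $Q'\rb P'$,
\item if $P\rb Q$, then $P\xb{X}Q$ for all $X\subseteq A$,
\item if $P\xb{X}Q$ and $P\go{a}P'$ with $a\in X$, then $Q\go{a}Q'$ for some $Q'\rb P'$,
\item if $P\xb{X}Q$ and $P\go{\tau}P'$, then $Q\go{\tau}Q'$ for some $Q'\xb{X}P'$,
\item if $P\xb{X}Q$ and $P$ is idle in $X$, then $P\rb Q$,
\item if $P\xb{X}Q$, $P$ is idle in $X$ and $P\go{\rt}P'$, then $Q\go{\rt}Q'$ for some
  $Q'\xb{X}P'$.
\end{enumerate}
\end{definition}

These relations are equivalences, and ${\bis}\subseteq{\rb}$ \cite{vG23}. If $P\rb Q$ then
$\I(P)=\I(Q)$. If $P\xb{X}Q$ then both or neither are idle in $X$. The following is immediate from
the definition.

\begin{lemma}\label{lem:cover}
Suppose that for each $X$ in which $P$ is idle there is a $P'$ with $P\go{\rt}P'$ and $P'\xb{X}Y$.
Then $P\rb P+\rt.Y$.\qed
\end{lemma}

\section{The process algebra $\CCSP$}\label{sec:ccsp}

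The expressions of $\CCSP$ are given by
\[E::=0\mid\alpha.E\mid E+E\mid E\pl E\mid\tau_I(E)\mid\Rn(E)\mid\theta_L^U(E)\mid\psi_X(E)
  \mid x\mid\rec{x}{\RS}.\]
Here $\alpha\in Act$; $S,I,X\subseteq A$; $L\subseteq U\subseteq A$; and $\Rn\subseteq A\times A$
relates each action to finitely many actions. A \emph{recursive specification}
$\RS=\{y=\RS_y\mid y\in V_\RS\}$ may be infinite. The construct $\rec{x}{\RS}$, with $x\in V_\RS$,
binds the variables in $V_\RS$. I take expressions up to renaming of bound variables, so that fresh
variables are always available. The word \emph{operator} will not include the recursion construct.

An expression is \emph{valid} if no variable occurrence that is free in an argument of $\theta_L^U$
or $\psi_X$ is bound further out. All expressions below are valid. The closed ones are the
\emph{processes}; they form the set $\IP$. The fragment without $\theta_L^U$ and $\psi_X$ is
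$\CCSPt$. I write $E[\rho]$ for the application of a substitution, and $\rec{E}{\RS}$ for the result
of substituting $\rec{y}{\RS}$ for each $y\in V_\RS$ in $E$. The tuple of all $\rec{y}{\RS}$ is the
\emph{default solution} of $\RS$, and $\RS$ is \emph{closed} if these are processes.
Table~\ref{tab:sos} gives the semantics, with $\theta_X:=\theta_X^X$. It is well defined in spite of
the negative premises, and each transition has a finite derivation \cite[\S5--6]{vG23}.

\begin{table}[t]
\caption{Operational semantics of $\CCSP$; symmetric rules for $+$ and $\|_S$ are omitted}
\label{tab:sos}
\begin{gather*}
\alpha.x\go{\alpha}x\qquad
\frac{x\go{\alpha}x'}{x+y\go{\alpha}x'}\qquad
\frac{x\go{\alpha}x'}{x\pl y\go{\alpha}x'\pl y}\,(\alpha\notin S)\qquad
\frac{x\go{a}x'\quad y\go{a}y'}{x\pl y\go{a}x'\pl y'}\,(a\in S)\\[1ex]
\frac{x\go{\alpha}x'}{\tau_I(x)\go{\alpha}\tau_I(x')}\,(\alpha\notin I)\qquad
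\frac{x\go{a}x'}{\tau_I(x)\go{\tau}\tau_I(x')}\,(a\in I)\qquad
\frac{\rec{\RS_x}{\RS}\go{\alpha}y}{\rec{x}{\RS}\go{\alpha}y}\\[1ex]
\frac{x\go{\alpha}x'}{\Rn(x)\go{\beta}\Rn(x')}\,
 \big((\alpha,\beta)\in\Rn\text{ or }\alpha=\beta\in\{\tau,\rt\}\big)\\[1ex]
\frac{x\go{\tau}y}{\theta_L^U(x)\go{\tau}\theta_L^U(y)}\qquad
\frac{x\go{a}y}{\theta_L^U(x)\go{a}y}\,(a\in U)\qquad
\frac{x\go{\alpha}y\quad x\text{ idle in }L}{\theta_L^U(x)\go{\alpha}y}\,(\alpha\neq\tau)\\[1ex]
\frac{x\go{\alpha}y}{\psi_X(x)\go{\alpha}y}\,(\alpha\neq\rt)\qquad
\frac{x\go{\rt}y\quad x\text{ idle in }X}{\psi_X(x)\go{\rt}\theta_X(y)}
\end{gather*}
\end{table}

An expression is \emph{guarded} if all its free variable occurrences lie beneath a prefix. A
specification is \emph{guarded} if its right-hand sides can be made guarded by repeatedly
substituting right-hand sides for their variables. An expression \emph{has guarded recursion} if all
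specifications in it are guarded.

A finite sum $\sum_j E_j$ is formed with $+$, the empty sum being $0$. As in \cite{vG23},
\[\textstyle\sum_{i\in\IN}E_i:=\rec{z_0}{\{z_i=E_i+z_{i+1}\mid i\in\IN\}}\]
with fresh variables $z_i$. Sums over other countable sets are formed through an arbitrary
enumeration. The transitions of a sum are those of its summands. Note that
$\sum_{i\in\IN}\alpha_i.x_i$ is a guarded expression, although it does not have guarded recursion.

I use the following results from \cite{vG23}. The rules RSP and RA are displayed in
Table~\ref{tab:axioms}.
\begin{enumerate}[label=(F\arabic*)]
\item Each process is countably branching. Conversely, each state of a countably branching labelled
  transition system (LTS) is denoted by a process, through the specification that lists the
  transitions of the states reachable from it (\S6).
\item Let $\sim$ be $\bis$, $\rb$, or the relation $\I(P)=\I(Q)$. If $\rho,\nu$ are closed
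  substitutions with $\rho(x)\sim\nu(x)$ for all $x$, then $E[\rho]\sim E[\nu]$ (\S7--8).
\item Let $H$ be guarded and $\rho,\nu$ closed. If $H[\rho]\go{\alpha}P'$, then $P'=H'[\rho]$ and
  $H[\nu]\go{\alpha}H'[\nu]$ for some expression $H'$ (\S9).
\item RSP is sound for $\bis$ and $\rb$, and RA is sound for $\rb$ (\S9, \S10.1, \S10.3).
\end{enumerate}

\section{The Mutual Solution Principle}\label{sec:msp}

Recall that $P\leq Q$ abbreviates $P+Q=Q$.

\begin{definition}
The \emph{mutual solution principle} is the rule
\[\frac{\rec{\RS_y}{\RT}\leq\rec{y}{\RT}\quad\text{and}\quad\rec{\RT_y}{\RS}\leq\rec{y}{\RS}
  \quad\text{for all }y\in V}{\rec{x}{\RS}=\rec{x}{\RT}}\tag{MSP}\]
for closed specifications $\RS$ and $\RT$ with $x\in V=V_\RS=V_\RT$.
\end{definition}

There is no side condition on the form of $\RS$ and $\RT$. Milner's law follows by taking
$\RS=\{x=E+x\}$ and $\RT=\{x=E\}$; both premises are then obtained by unfolding once.

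To reason about MSP I need to know where the default solution occurs in the target of a transition.
Let $\IE_V$ be the set of expressions with free variables from $V$ in which all subexpressions
$\theta_L^U(F)$ and $\psi_X(F)$ are closed. By validity, the right-hand sides of a closed
specification with variables $V$ belong to $\IE_V$, and $\rec{z}{\RU}\in\IE_V$ implies
$\rec{\RU_z}{\RU}\in\IE_V$.

\begin{definition}
Let $\RS$ be closed and $V=V_\RS$. The \emph{symbolic transitions} $H\sgo{\alpha}H'$ between
elements of $\IE_V$ are generated by the rules of Table~\ref{tab:sos} for prefixing, $+$, $\|_S$,
$\tau_I$, $\Rn$ and recursion, applied to open expressions, together with the following two.
\begin{itemize}
\item If $y\in V$ and $\RS_y\sgo{\alpha}H'$, then $y\sgo{\alpha}H'$.
\item If $H$ has the form $\theta_L^U(Q)$ or $\psi_X(Q)$ and $H\go{\alpha}P'$, then
  $H\sgo{\alpha}P'$.
\end{itemize}
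\end{definition}

By induction on $d$, using (F1), each $H$ is the source of only countably many symbolic transitions
with a derivation of depth at most $d$. So $H$ has countably many symbolic transitions, and I can
define a closed and guarded specification $\RS^*$, with variables $V$, by
\[\textstyle\RS^*_y:=\sum_{y\sgo{\alpha}H}\alpha.H\;.\]

\begin{lemma}\label{lem:symbolic}
Let $\RT$ be $\RS$ or $\RS^*$, and $H\in\IE_V$. Then $\rec{H}{\RT}\go{\alpha}P'$ iff
$P'=\rec{H'}{\RT}$ for some $H'$ with $H\sgo{\alpha}H'$.
\end{lemma}
\begin{proof}
Each direction is an induction on the derivation of the given transition, with a case distinction
on $H$. If $H$ is headed by $\theta_L^U$ or $\psi_X$, it is closed and there is nothing to show. If
it is headed by another operator, the same rules apply on both sides, and these have no negative
premises. If $H=\rec{z}{\RU}$, the process $\rec{H}{\RT}$ unfolds to $\rec{H_1}{\RT}$, where
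$H_1=\rec{\RU_z}{\RU}$, and the induction hypothesis applies to $H_1$.

Finally let $H=y\in V$. If $\RT=\RS$, the transitions of $\rec{y}{\RS}$ and $y$ are derived from
those of $\rec{\RS_y}{\RS}$ and $\RS_y$, respectively, so the induction hypothesis applies. If
$\RT=\RS^*$, the claim holds by the definition of $\RS^*_y$.
\end{proof}

The next lemma is stated for an arbitrary equivalence, because Section~\ref{sec:ra} needs it for a
third one.

\begin{lemma}\label{lem:transfer}
Let $\sim$ be an equivalence on $\IP$ that contains $\bis$ and is preserved by the operators. Let
$\nu:V\to\IP$ satisfy $\RS_y[\nu]+\nu(y)\sim\nu(y)$ for all $y\in V$. If $H\sgo{\alpha}H'$, then
there is a process $R\sim H[\nu]$ with $R\go{\alpha}H'[\nu]$.
\end{lemma}
\begin{proof}
By induction on the derivation of $H\sgo{\alpha}H'$.
\begin{itemize}
\item If $H$ is headed by a prefix, $\theta_L^U$ or $\psi_X$, take $R:=H[\nu]$.
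\item If $H=y\in V$, induction yields $R_1\sim\RS_y[\nu]$ with $R_1\go{\alpha}H'[\nu]$. Take
  $R:=R_1+\nu(y)$.
\item If $H=\rec{z}{\RU}$, take the process obtained for $\rec{\RU_z}{\RU}$, using that
  $\rec{\RU_z}{\RU}[\nu]\bis H[\nu]$.
\item If $H$ is headed by $+$, $\|_S$, $\tau_I$ or $\Rn$, obtain $R$ from $H[\nu]$ by replacing each
  argument that takes part in the transition by the process supplied by induction. Then
  $R\sim H[\nu]$, and the same rule yields $R\go{\alpha}H'[\nu]$. Here I use that the target of the
  rule does not mention the sources of its premises.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:msp}
MSP is sound for $\bis$ and for $\rb$.
\end{theorem}
\begin{proof}
Let $\sim$ be either relation, and assume the premises of MSP hold for $\sim$. Let $\B$ be the
symmetric closure of $\{(\rec{H}{\RS},\rec{H}{\RT})\mid H\in\IE_V\}$. It suffices to show that
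${\B}\subseteq{\sim}$. Lemmas~\ref{lem:symbolic} and~\ref{lem:transfer}, applied to $\RS$ and to
$\RT$, yield:
\begin{equation}\label{eq:upto}
\text{if $P\B Q$ and $P\go{\alpha}P'$, then $R\go{\alpha}R'$ for some $R\sim Q$ and $R'$ with
$P'\B R'$.}
\end{equation}
In case ${\sim}={\bis}$, it follows that the composition ${\bis}\,{\B}\,{\bis}$ is a strong
bisimulation.

Let ${\sim}={\rb}$. By \eqref{eq:upto} and symmetry, $P\B Q$ implies $\I(P)=\I(Q)$. I check that the
symmetric relations ${\rb}\,{\B}\,{\rb}$ and ${\xb{X}}\,{\B}\,{\xb{X}}$ satisfy (B1)--(B6).
Clause (B2) is inherited from $\rb$. Suppose $P_0\xb{X}P\B Q\xb{X}Q_0$. If $P_0$ is idle in $X$,
then so are $P$ and $Q$, and hence $P_0\rb P\B Q\rb Q_0$. This is (B5).

If moreover $P_0\go{\rt}P_0'$, then $P\go{\rt}P'$ with $P_0'\xb{X}P'$. Take $R$ and $R'$ from
\eqref{eq:upto}. As $R\rb Q$, the process $R$ is idle in $X$ and $R\xb{X}Q_0$. So
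$Q_0\go{\rt}Q_0'$ with $P_0'\xb{X}P'\B R'\xb{X}Q_0'$. This is (B6). Clauses (B1), (B3) and (B4) are
obtained by passing the transition along $P_0$, $P$, $R$ and $Q_0$ in the same way, without any
condition on idling.
\end{proof}

MSP also makes a separate congruence rule for recursion superfluous.

\begin{lemma}\label{lem:congruence}
Let $\sim$ be an equivalence on $\IP$ that is preserved by the operators, is closed under MSP, and
satisfies $P+P\sim P$ and $\rec{x}{\RS}\sim\rec{\RS_x}{\RS}$.
\begin{enumerate}[(a)]
\item If $\RS$ and $\RT$ are closed, $V_\RS=V_\RT$, and $\RS_y[\sigma]\sim\RT_y[\sigma]$ for all $y$
  and all closed $\sigma$, then $\rec{x}{\RS}\sim\rec{x}{\RT}$.
\item If $\rho(x)\sim\nu(x)$ for all $x$, then $E[\rho]\sim E[\nu]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), one has $\rec{\RS_y}{\RT}\sim\rec{\RT_y}{\RT}\sim\rec{y}{\RT}$, and symmetrically, so MSP
applies. Statement (b) follows by structural induction on $E$, using (a) for the recursion construct.
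\end{proof}

\section{Complete axiomatisations}\label{sec:axioms}

Let $\Ax_r$ consist of all axioms of Table~\ref{tab:axioms}, and $\Ax_s$ of all except RA. A
derivation is a well-founded tree of equations between processes. It is built from closed instances
of the axioms, using reflexivity, symmetry, transitivity and congruence for the operators. As in
\cite{vG23,GM20}, a conditional axiom may have infinitely many premises.

\begin{table}[t]
\caption{A complete axiomatisation of strong reactive bisimilarity on $\CCSP$}\label{tab:axioms}
\smallskip\hrule
\begin{gather*}
x+(y+z)=(x+y)+z\qquad x+y=y+x\qquad x+x=x\qquad x+0=x\\
\textstyle\big(\sum_{i\in\IN}x_i\big)+y=\sum_{i\in\IN}(x_i+y)\tag{S}\\
\textstyle\tau_I(\sum_i x_i)=\sum_i\tau_I(x_i)\qquad
\tau_I(\alpha.x)=\alpha.\tau_I(x)~~(\alpha\notin I)\qquad
\tau_I(a.x)=\tau.\tau_I(x)~~(a\in I)\\
\textstyle\Rn(\sum_i x_i)=\sum_i\Rn(x_i)\qquad
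\Rn(\alpha.x)=\alpha.\Rn(x)~~(\alpha\notin A)\qquad
\Rn(a.x)=\sum_{(a,b)\in\Rn}b.\Rn(x)\\
\alpha.(x\pl z)\leq(\alpha.x+y)\pl z\qquad
\alpha.(z\pl x)\leq z\pl(\alpha.x+y)\qquad(\alpha\notin S)\tag{P1, P2}\\
a.(x\pl x')\leq(a.x+y)\pl(a.x'+y')\qquad(a\in S)\tag{P3}
\end{gather*}
For $P=\sum_i\alpha_i.x_i$ and $Q=\sum_j\beta_j.y_j$:
\begin{align*}
P\pl Q&=\textstyle\sum_{\alpha_i\notin S}\alpha_i.(x_i\pl Q)+\sum_{\beta_j\notin S}\beta_j.(P\pl y_j)
  +\sum_{\alpha_i=\beta_j\in S}\alpha_i.(x_i\pl y_j)\\
\theta_L^U(P)&=\begin{cases}P&\text{if no $\alpha_i$ is in $L\cup\{\tau\}$}\\
  \sum_{\alpha_i\in U}\alpha_i.x_i+\sum_{\alpha_i=\tau}\tau.\theta_L^U(x_i)&\text{otherwise}
  \end{cases}\\
\psi_X(P)&=\begin{cases}\sum_{\alpha_i\neq\rt}\alpha_i.x_i+\sum_{\alpha_i=\rt}\rt.\theta_X(x_i)
  &\text{if no $\alpha_i$ is in $X\cup\{\tau\}$}\\
  \sum_{\alpha_i\neq\rt}\alpha_i.x_i&\text{otherwise}\end{cases}
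\end{align*}
\hrule
\begin{gather*}
\rec{x}{\RS}=\rec{\RS_x}{\RS}~~\text{(RDP)}\qquad\qquad
\frac{\rho(y)=\RS_y[\rho]\text{ for all }y\in V_\RS}{\rho(x)=\rec{x}{\RS}}~~
 \text{($\RS$ guarded)~~(RSP)}\\[1ex]
\text{(MSP)}\qquad\qquad
\frac{\psi_X(x)=\psi_X(y)\text{ for all }X\subseteq A}{x=y}~~\text{(RA)}
\end{gather*}
\hrule\smallskip
Unless indicated otherwise, index sets are arbitrary countable sets, possibly finite or empty.
\end{table}

\begin{theorem}\label{thm:complete}
For all $\CCSP$ processes $P$ and $Q$,
\[P\bis Q~\Leftrightarrow~\Ax_s\vdash P=Q\qquad\text{and}\qquad
  P\rb Q~\Leftrightarrow~\Ax_r\vdash P=Q.\]
\end{theorem}

The two sides of each closed instance of an unconditional axiom have exactly the same outgoing
transitions. Soundness therefore follows from (F2), (F4) and Theorem~\ref{thm:msp}. The rest of this
section proves completeness.

\subsection{Head normal forms}

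In this subsection $\vdash$ denotes derivability from $\Ax_s$. By the laws for $+$, provable
inequality is a partial order modulo provable equality, with $+$ as join. Countable sums are joins
as well.

\begin{lemma}\label{lem:lub}
One has $\vdash P_j\leq\sum_iP_i$ for each $j$. If $\vdash P_i\leq Q$ for all $i$, then
$\vdash\sum_iP_i\leq Q$.
\end{lemma}
\begin{proof}
Only the index set $\IN$ needs attention. The first claim follows by $j+1$ applications of RDP. For
the second, let $\RS:=\{z_i=(P_i+Q)+z_{i+1}\mid i\in\IN\}$ and $\RT:=\{z_i=Q\mid i\in\IN\}$. By RDP,
$\vdash\rec{z_i}{\RT}=Q$, so $\vdash\rec{\RS_{z_i}}{\RT}=(P_i+Q)+Q=\rec{z_i}{\RT}$. Again by RDP,
$\vdash\rec{\RT_{z_i}}{\RS}=Q\leq\rec{z_i}{\RS}$. Now MSP yields $\vdash\sum_i(P_i+Q)=Q$, and axiom
(S) completes the proof.
\end{proof}

Consequently two sums, possibly nested, are provably equal whenever each summand of either is
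provably equal to a summand of the other. In particular, the enumeration chosen for a sum is
immaterial.

\begin{definition}
The \emph{head normal form} of a process $P$ is $\widehat P:=\sum_{P\go{\alpha}P'}\alpha.P'$. Call
$P$ \emph{normalisable} if $\vdash P=\widehat P$. Call a closed substitution normalisable if all its
values are.
\end{definition}

\begin{lemma}\label{lem:operators}
Each sum of prefixed processes is normalisable, and the operators preserve normalisability.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:lub}, and covers $0$ and prefixing. For any other
operator, replace the arguments by their head normal forms and apply the axioms for that operator,
using Lemma~\ref{lem:lub} to rewrite summands. In the case of $P\pl Q$, afterwards change
$\widehat P$ and $\widehat Q$ back into $P$ and $Q$ beneath the prefixes. By comparison with
Table~\ref{tab:sos}, the result is a nested sum whose summands are exactly those of the required head
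normal form.
\end{proof}

Recursion is dealt with in two steps. First, each individual transition can be exposed.

\begin{lemma}\label{lem:summand}
Let $G$ be a $\CCSPt$ expression and $\rho$ normalisable. If $G[\rho]\go{\alpha}P'$, then
$\vdash\alpha.P'\leq G[\rho]$. Hence $\vdash\widehat{G[\rho]}\leq G[\rho]$.
\end{lemma}
\begin{proof}
By induction on the derivation of the transition, for all $G$ simultaneously. If $G$ is a variable,
use that $\rho$ is normalisable. The cases of prefixing and $+$ are trivial. If $G=\rec{z}{\RU}$,
apply the induction hypothesis to the $\CCSPt$ expression $\rec{\RU_z}{\RU}$, and use RDP.

Otherwise $G$ is headed by $\|_S$, $\tau_I$ or $\Rn$. For each premise $G_1[\rho]\go{\beta}P_1'$ of
the last rule, induction gives $\vdash G_1[\rho]=\beta.P_1'+G_1[\rho]$. Rewrite the arguments
accordingly. Then apply one of P1--P3, or the axioms for $\tau_I$ or $\Rn$. The last claim follows by
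Lemma~\ref{lem:lub}.
\end{proof}

The second step shows that nothing remains once all transitions have been exposed.

\begin{lemma}\label{lem:hnf}
If $G$ is a $\CCSPt$ expression and $\rho$ is normalisable, then $G[\rho]$ is normalisable.
\end{lemma}
\begin{proof}
By structural induction on $G$, for all $\rho$ simultaneously. In view of Lemma~\ref{lem:operators},
only the case $G=\rec{x}{\RU}$ remains. Let $V:=V_\RU$, and obtain the closed specification $\RS$
from $\RU$ by applying $\rho$ to the variables outside $V$. So $\rec{y}{\RU}[\rho]=\rec{y}{\RS}$ for
$y\in V$. I derive the premises of MSP for $\RS$ and $\RS^*$.

By Lemma~\ref{lem:symbolic}, $\rec{\RS^*_y}{\RS}$ has the same summands as the head normal form of
$\rec{y}{\RS}$. Thus, by Lemma~\ref{lem:summand},
\begin{equation}\label{eq:half}
\vdash\rec{\RS^*_y}{\RS}=\widehat{\rec{y}{\RS}}\leq\rec{y}{\RS}.
\end{equation}

Each process $\rec{y}{\RS^*}$ is normalisable, since RDP turns it into a sum of prefixed processes
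with the same transitions. So $\rec{\RS_y}{\RS^*}$ is an instance of $\RU_y$ under a normalisable
substitution. As $\RU_y$ is a proper subexpression of $G$, this instance is normalisable by
induction. Now $\RS_y$ and $y$ have the same symbolic transitions. By Lemma~\ref{lem:symbolic},
$\rec{\RS_y}{\RS^*}$ and $\rec{y}{\RS^*}$ therefore have the same head normal form. It follows that
\[\vdash\rec{\RS_y}{\RS^*}=\rec{y}{\RS^*}.\]

MSP now gives $\vdash\rec{y}{\RS}=\rec{y}{\RS^*}$ for all $y\in V$. With RDP,
Lemma~\ref{lem:congruence}(b) and \eqref{eq:half},
\[\vdash\rec{x}{\RS}=\rec{x}{\RS^*}=\rec{\RS^*_x}{\RS^*}=\rec{\RS^*_x}{\RS}
  =\widehat{\rec{x}{\RS}}.\qedhere\]
\end{proof}

\begin{proposition}\label{pr:hnf}
$\Ax_s\vdash P=\widehat P$ for every $\CCSP$ process $P$.
\end{proposition}
\begin{proof}
By structural induction on $P$. Since $P$ is closed and valid, its outermost subexpressions of the
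form $\theta_L^U(Q)$ or $\psi_X(Q)$ are closed. Their arguments $Q$ are normalisable by induction,
and hence so are these subexpressions, by Lemma~\ref{lem:operators}. Replacing them by fresh
variables writes $P$ as $G[\rho]$, with $G$ in $\CCSPt$ and $\rho$ normalisable. Apply
Lemma~\ref{lem:hnf}.
\end{proof}

\subsection{Completeness for strong bisimilarity}

Let $\sim$ be $\bis$ or $\rb$, and let $\vdash$ denote derivability from the corresponding
axiomatisation. Fix $P\sim Q$. The set $\mathbb{Q}$ of processes reachable from $P$ or $Q$ is
countable. Let $[R]$ be the $\sim$-class of $R$ within $\mathbb{Q}$. Define the specification
$\mathcal{N}$, with a variable for each class, by
\[\textstyle x_{[R]}=\sum\{\alpha.x_{[R']}\mid R_1\go{\alpha}R'\text{ for some }R_1\in[R]\}.\]
As countable branching is allowed, there is no need to select a representative from each class, as
was done in \cite{vG23}. For $R\in\mathbb{Q}$ put
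\[\textstyle\nf(R):=\rec{x_{[R]}}{\mathcal{N}}\qquad\text{and}\qquad
  \widetilde R:=\sum_{R\go{\alpha}R'}\alpha.\nf(R').\]

\begin{lemma}\label{lem:canonical}
If $\vdash\widetilde R=\widetilde{R_1}$ whenever $R\sim R_1$ in $\mathbb{Q}$, then $\vdash P=Q$.
\end{lemma}
\begin{proof}
By RDP and Lemma~\ref{lem:lub}, $\vdash\nf(R)=\sum_{R_1\in[R]}\widetilde{R_1}=\widetilde R$. So
$y_R\mapsto\nf(R)$ provably solves the guarded specification
$\{y_R=\sum_{R\go{\alpha}R'}\alpha.y_{R'}\mid R\in\mathbb{Q}\}$. By Proposition~\ref{pr:hnf}, so does
$y_R\mapsto R$. RSP yields $\vdash R=\nf(R)$ for all $R\in\mathbb{Q}$. Finally, $\nf(P)$ and $\nf(Q)$
are the same process.
\end{proof}

When ${\sim}={\bis}$ and $R\sim R_1$, the sums $\widetilde R$ and $\widetilde{R_1}$ have the same
summands. This proves the completeness of $\Ax_s$.

\subsection{Completeness for strong reactive bisimilarity}

Now let ${\sim}={\rb}$. The next lemma is the counterpart of one in \cite[\S10.7]{vG23}.

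\begin{lemma}\label{lem:collapse}
If $R,R_1\in\mathbb{Q}$ and $R\xb{X}R_1$, then $\theta_X(\nf(R))\bis\theta_X(\nf(R_1))$.
\end{lemma}
\begin{proof}
I show that these pairs, together with the identity, form a strong bisimulation. If $R$ is idle in
$X$, then $R\rb R_1$ by (B5), and the two processes are identical.

Otherwise $\nf(R)$ is not idle in $X$ either, because $\I(\nf(R))=\I(R)$. So each transition of
$\theta_X(\nf(R))$ stems from a transition $R_2\go{\alpha}R'$ with $R_2\in[R]$ and
$\alpha\in X\cup\{\tau\}$. Note that $R_2\xb{X}R_1$. If $\alpha\in X$, the target is $\nf(R')$. By
(B3), $R_1\go{\alpha}R_1'\rb R'$, so $\theta_X(\nf(R_1))\go{\alpha}\nf(R_1')=\nf(R')$. If
$\alpha=\tau$, the target is $\theta_X(\nf(R'))$. By (B4), $R_1\go{\tau}R_1'\xb{X}R'$, and
$\theta_X(\nf(R_1))\go{\tau}\theta_X(\nf(R_1'))$ is a matching transition.
\end{proof}

Let $R\rb R_1$ in $\mathbb{Q}$, and $X\subseteq A$. The processes $\psi_X(\widetilde R)$ and
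$\psi_X(\widetilde{R_1})$ have the same transitions with labels in $A\cup\{\tau\}$. They have
$\rt$-transitions only if $R$ and $R_1$ are idle in $X$. In that case their $\rt$-successors are the
processes $\theta_X(\nf(R'))$ with $R\go{\rt}R'$, respectively $R_1\go{\rt}R'$. These match up to
$\bis$ by (B6) and Lemma~\ref{lem:collapse}.

Hence $\psi_X(\widetilde R)\bis\psi_X(\widetilde{R_1})$, and this equation is derivable by the
completeness of $\Ax_s$. As $X$ was arbitrary, RA gives $\Ax_r\vdash\widetilde R=\widetilde{R_1}$.
Lemma~\ref{lem:canonical} concludes the proof of Theorem~\ref{thm:complete}.\qed

\section{Necessity of the reactive approximation axiom}\label{sec:ra}

An equation $E=F$ is \emph{sound} if $E[\sigma]\rb F[\sigma]$ for all closed $\sigma$. When
$A=\emptyset$, RA follows from the single equation $\psi_\emptyset(x)=x$. That equation is then sound
by (F4), since $\psi_\emptyset(\psi_\emptyset(P))\bis\psi_\emptyset(P)$. This section shows that for
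no other alphabet do finitely many equations with guarded recursion suffice.

Axioms are commonly given as schemes, with actions and sets of actions as parameters. To cover these,
define the \emph{shape} of an expression by erasing the names of visible actions and free variables,
as well as the parameters $S,I,\Rn,L,U,X$ of the operators. For a set $\Eq$ of equations, write
$\Eq\Vdash P=Q$ if $P=Q$ is derivable from $\Eq$ and $\Ax_s$. Such a derivation may use RSP and MSP.
By Theorem~\ref{thm:complete} it may also use any equation between strongly bisimilar processes.

\begin{theorem}\label{thm:ra}
Let $A\neq\emptyset$. Let $\Eq$ be a set of sound equations between $\CCSP$ expressions with guarded
recursion, involving only finitely many shapes. Then there are processes $P_0\rb Q_0$, built from
$0$, prefixing and $+$ only, such that $\Eq\nVdash P_0=Q_0$.
\end{theorem}

The process $Q_0$ will be $P_0$ with one more time-out summand, redundant by Lemma~\ref{lem:cover}.
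Some instance of an equation from $\Eq$ would have to create this summand. I modify that instance
into one that is not sound.

\subsection{An invariant of derivations}

A \emph{context} $C$ is built from a single hole by operators other than prefixing. The other
arguments of the occurrences of $+$ and $\|_S$ above the hole are closed, and are called the
\emph{side terms} of $C$. A context is \emph{static} if neither $+$ nor $\psi_X$ occurs above the
hole. Obtain the static context $C^\circ$ from $C$ by deleting, above the hole, each $\theta_L^U$
and each $+$ with its side term, and then changing each $\psi_X$ above the hole into $\theta_X$.

\begin{lemma}\label{lem:context}
Let $C[P]\go{\rt}Y$. This transition stems either from $P$ or from a side term.
\begin{enumerate}[(i)]
\item In the first case $Y=C^\circ[P']$ with $P\go{\rt}P'$. Moreover, $C[Q]\go{\rt}C^\circ[Q']$
  whenever $Q\rb P$ and $Q\go{\rt}Q'$.
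\item In the second case, for each $Q\rb P$ there is a $Y'\rb Y$ with $C[Q]\go{\rt}Y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the operators in a context, each rule with conclusion labelled $\rt$ has exactly one positive
premise, also labelled $\rt$. By (F2), the negative premises in the derivation remain true when $P$
is replaced by $Q\rb P$. Now (i) follows by induction on $C$. In case (ii), either the hole is
discarded by a choice and $Y'=Y$, or $Y=C_1[P]$ and $Y'=C_1[Q]$ for some context $C_1$.
\end{proof}

A \emph{test} consists of a process $P_0$ and a set $\Gd$ of processes that is closed under $\rb$. A
process \emph{passes} if it is strongly reactive bisimilar to $P_0$ and has a $\rt$-successor in
$\Gd$. Write $P\approx Q$ if $P\rb Q$ and, for each context $C$, $C[P]$ passes iff $C[Q]$ does.

\begin{lemma}\label{lem:invariant}
If $\approx$ contains all closed instances of $\Eq$, then $\Eq\Vdash P=Q$ implies $P\approx Q$.
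\end{lemma}
\begin{proof}
The relation $\approx$ is an equivalence. Since contexts compose, it is preserved by the operators
other than prefixing. Lemma~\ref{lem:context} and (F2) yield the following.
\begin{itemize}
\item[$(*)$] If $P\rb Q$ and each $\rt$-successor of either is related by $\rb$ to a $\rt$-successor
  of the other, then $P\approx Q$.
\end{itemize}
So $\approx$ contains $\bis$, and is preserved by prefixing. It remains to treat MSP and RSP.

Assume the premises of MSP hold for $\approx$. By Theorem~\ref{thm:msp} and (F2),
$\rec{H}{\RS}\rb\rec{H}{\RT}$ for all $H\in\IE_V$. Let $C[\rec{x}{\RS}]$ pass, through a
$\rt$-successor $Y\in\Gd$. By symmetry it suffices to show that $C[\rec{x}{\RT}]$ passes. This is
clear in case (ii) of Lemma~\ref{lem:context}. In case (i), Lemma~\ref{lem:symbolic} gives
$Y=C^\circ[\rec{H}{\RS}]$ with $x\sgo{\rt}H$. Lemma~\ref{lem:transfer}, applied to $\approx$,
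supplies an $R\approx\rec{x}{\RT}$ with $R\go{\rt}\rec{H}{\RT}$. As $R\rb\rec{x}{\RS}$, one has
$C[R]\go{\rt}C^\circ[\rec{H}{\RT}]\rb Y$. So $C[R]$ passes, and hence so does $C[\rec{x}{\RT}]$.

Assume the premises of RSP hold for $\approx$. Let $\RS'$ be a specification with guarded right-hand
sides into which $\RS$ can be converted. Lemma~\ref{lem:congruence} now applies to $\approx$, and
gives $\rho(x)\approx\RS'_x[\rho]$ and $\rec{x}{\RS}\approx\rec{\RS'_x}{\RS}$. By (F4),
$\rho(y)\rb\rec{y}{\RS}$ for all $y$. So $\RS'_x[\rho]\approx\rec{\RS'_x}{\RS}$ by (F2), (F3) and
$(*)$.
\end{proof}

\subsection{Varying the instance of an equation}

Given a countably branching LTS $\Lambda$, add its states to the language as constants, with the
transitions they have in $\Lambda$. I call the resulting closed expressions \emph{terms}. By (F1)
each constant can be replaced by a process with the same transition structure, so the notions and
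results above apply to terms. The advantage of constants is that one term can be evaluated in
different LTSs.

No operator other than prefixing can block or relabel a $\tau$-transition of an argument. Follow a
derivation of $K\go{\tau}K'$ upwards for as long as the label is $\tau$. This ends in a transition
$M\go{\tau}M'$, its \emph{origin}, and $K'=D[M']$ for a static context $D$. There are three
possibilities: $M$ is a $\tau$-prefix; $M$ and $M'$ are constants; or $M$ and $M'$ are headed by an
operator $\tau_I$ with $I\neq\emptyset$. In the first case I call the transition
\emph{spontaneous}.

For an expression $G$, let $h(G)\in\IN\cup\{\infty\}$ be the supremum of the lengths of the paths of
spontaneous transitions from $G$, after replacing its free variables by constants. This value depends
only on the shape of $G$, and not on the constants or their transitions.

In an expression with guarded recursion, unfolding the recursion constructs that are not beneath a
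prefix terminates \cite[\S6]{vG23}. The result is built by operators other than prefixing from
finitely many \emph{leaves}, each being $0$, a variable or a prefixed expression. Its shape depends
only on the original shape. By RDP I may therefore assume that both sides of all equations in $\Eq$
have this form, and also that $\Eq$ is symmetric. Fix $k\geq1$ such that
\begin{itemize}
\item each side of an equation in $\Eq$ has at most $k$ leaves, and
\item for each of its leaves of the form $\rt.G$, either $h(G)\leq k$ or $h(G)=\infty$.
\end{itemize}

Below I define a test $(P_0,\Gd)$ and a process $Q_0$ such that $Q_0$ passes and $P_0$ does not. By
Lemma~\ref{lem:invariant}, Theorem~\ref{thm:ra} then reduces to showing that $C[F[\sigma]]$ passes
whenever $C[E[\sigma]]$ does, for $E=F$ in $\Eq$.

So assume that $C[E[\sigma]]$ passes. Let $\Lambda$ be the disjoint union of the LTSs reachable from
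the processes $\sigma(x)$ and from the side terms of $C$. Obtain terms $K_E$ and $K_F$ from $C[E]$ and
$C[F]$ by replacing the free variables and the side terms of $C$ by the corresponding constants. In
$\Lambda$ they are strongly bisimilar to $C[E[\sigma]]$ and $C[F[\sigma]]$. Since $E=F$ is sound,
\begin{equation}\label{eq:vary}
K_E\rb K_F\text{ in every countably branching LTS whose states include those of }\Lambda.
\end{equation}
In $\Lambda$ one has $K_E\rb K_F\rb P_0$ and $K_E\go{\rt}Y$ for some $Y\in\Gd$. By
Lemma~\ref{lem:context}(ii) I may assume that this transition stems from a leaf of $E$.
\emph{It remains to find, in $\Lambda$, a $\rt$-successor of $K_F$ that lies in $\Gd$.}

\subsection{Infinite alphabets}

Let $n:=k+1$. Pick distinct visible actions $b,a_1,\dots,a_n$, and let $B:=\{a_1,\dots,a_n\}$. With
$i$ and $j$ ranging over $1,\dots,n$, define
\[\textstyle W:=\sum_i\tau.a_i.0,\qquad W_0:=W+\sum_ia_i.0,\qquad
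  W_j:=\tau.(a_j.0+b.0)+\sum_{i\neq j}\tau.a_i.0,\]
\[\textstyle P_0:=b.0+\rt.W_0+\sum_j\rt.W_j,\qquad Q_0:=P_0+\rt.W.\]
Let $b\notin X$. If $X\cap B=\emptyset$ then $W_0\xb{X}W$, and if $a_j\in X$ then $W_j\xb{X}W$. So
$P_0\rb Q_0$ by Lemma~\ref{lem:cover}.

Call a process \emph{$X$-clean} if it has no initial action in $B\cap X$, and no $\tau$-successor
that is idle in $X$ and has a $b$-transition. This property is invariant under $\xb{X}$, by
(B3)--(B5). Let $\Gd$ consist of the processes that are $X$-clean for all $X$. These are the
processes without an initial action in $B$ and without a stable $\tau$-successor that has a
$b$-transition. Then $Q_0$ passes and $P_0$ does not.

\begin{lemma}\label{lem:clean}
Let $R\rb P_0$ and $R\go{\rt}R'$. If $R'$ is $\{a_i\}$-clean for two values of $i$, then $R'\in\Gd$.
\end{lemma}
\begin{proof}
By (B6), $R'\xb{B}W_l$ and $R'\xb{\emptyset}W_m$ for some $l,m\in\{0,\dots,n\}$. Suppose $R'$ has an
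initial action in $B$. Then $l=0$, so $B\subseteq\I(R')$, and $R'$ is $\{a_i\}$-clean for no $i$.

Suppose $R'$ has a stable $\tau$-successor $R''$ with a $b$-transition. By (B4) and (B5), $R''$ is
related by $\rb$ to a $\tau$-successor of $W_m$. So $m\geq1$ and $\I(R'')=\{a_m,b\}$. Hence $R'$ is
not $\{a_i\}$-clean for any $i\neq m$.
\end{proof}

Obtain $\Lambda'$ from $\Lambda$ by deleting all $\rt$-transitions, except for the one, if any, used
in deriving $K_E\go{\rt}Y$. By (F2) this does not change $\I(K)$ for any term $K$. So all transitions
of terms with labels other than $\rt$ are unchanged, and so is cleanness. The $\rt$-transitions of
terms in $\Lambda'$ are among those in $\Lambda$, and include $K_E\go{\rt}Y$.

In $\Lambda'$ the side terms of $C$ have no $\rt$-transitions, and each leaf of $F$ has at most one.
So $K_F$ has at most $k$ $\rt$-successors there. For each $i$, the term $K_E$ is idle in $\{a_i\}$. By
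\eqref{eq:vary} and (B6), one of these successors is related to $Y$ by $\xb{\{a_i\}}$ in $\Lambda'$,
and thus is $\{a_i\}$-clean. As $n>k$, some successor serves two values of $i$. By
Lemma~\ref{lem:clean}, applied in $\Lambda$, it lies in $\Gd$. This proves Theorem~\ref{thm:ra} for
infinite $A$.

\subsection{Finite alphabets}

When $A$ is finite, a single equation can have a time-out summand for each environment, so the
argument above fails. Instead I use a deep tree that stores two bits $i$ and $j$, which are never
observable in the same environment. The same phenomenon underlies Figures~1 and~2 of \cite{vG23}.

Let $n:=k+4$ and fix $a\in A$. Let $w$ range over the words of length at most $n$ whose letters are
subsets of $A$. Write $\ell(w)$ for the last letter of $w$, with $\ell(\varepsilon):=\emptyset$, and
let $\#$ be an injection of these words into $\IN$. For $i,j\in\{0,1\}$ define
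\[T^{ij}_w:=\begin{cases}
 \sum_{c\in\ell(w)}c.a^j.0+\sum_{Z\subseteq A}\tau.T^{ij}_{wZ}&\text{if }|w|<n,\\[2pt]
 \sum_{c\in A}c.a^{\#w}.0+\rt^i.0&\text{if }|w|=n,\end{cases}\]
where $\alpha^m.0$ denotes $0$ preceded by $m$ prefixes $\alpha$. Let
\[P_0:=\rt.T^{10}_\varepsilon+\rt.T^{01}_\varepsilon\qquad\text{and}\qquad
  Q_0:=P_0+\rt.T^{11}_\varepsilon.\]
By induction on $n-|w|$ one has $T^{11}_w\xb{\emptyset}T^{10}_w$, because the states that depend on
$j$ directly are unstable. Likewise $T^{11}_w\xb{X}T^{01}_w$ for $X\neq\emptyset$, because the states
with $|w|=n$ are not idle in $X$. So $P_0\rb Q_0$ by Lemma~\ref{lem:cover}.

Call a process \emph{busy} if it can perform two visible actions in direct succession. Let $\Gd$
consist of the processes that have
\begin{enumerate}[label=(G\arabic*)]
\item a $\tau$-path to a stable process with a $\rt$-transition, and
\item a $\tau$-path to an unstable busy process.
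\end{enumerate}
Both properties are invariant under $\rb$, and (G2) is invariant under $\xb{A}$. The process
$T^{ij}_\varepsilon$ satisfies (G1) iff $i=1$, and (G2) iff $j=1$. So $Q_0$ passes and $P_0$ does not.

A term is a \emph{node at $w$}, of \emph{depth} $|w|$, if in $\Lambda$ it is related by $\xb{A}$ to
some $T^{ij}_w$. By (B6), all $\rt$-successors of $K_E$ and $K_F$ are nodes at $\varepsilon$. Nodes of
depth $n$ are stable. A node at $w$ with $|w|<n$ has $\ell(w)$ as its set of visible initial actions.
Its $\tau$-successors are nodes at words $wZ$, and each $Z\subseteq A$ occurs. Finally, no term is a
node at two different words: the length of its maximal $\tau$-paths determines $|w|$, and the visible
transitions at the end of such a path determine a word of length $n$ that extends $w$.

A static context is \emph{transparent} if its side terms are stable, each $\tau_I$ above the hole has
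$I=\emptyset$, and each $\theta_L^U$ above the hole has $U=A$. A transparent context $D$ has these
properties.
\begin{enumerate}[label=(T\arabic*)]
\item The $\tau$-successors of $D[M]$ are exactly the terms $D[M']$ with $M\go{\tau}M'$.
\item The set $\I(D[M])\cap A$ is a function of $\I(M)\cap A$.
\item If $M$ and $N$ have the same visible transitions, then $D[M]$ is busy iff $D[N]$ is.
\end{enumerate}
The first is clear. The others hold because the visible transitions of $\|_S$, $\tau_\emptyset$, $\Rn$
and $\theta_L^A$ are determined by the visible transitions of their arguments alone.

The next two lemmas show that the tree leaves no room for other contexts.

\begin{lemma}\label{lem:room}
Let $D[N]$ be a node of depth at most $n-2$, with $D$ static.
\begin{enumerate}[(a)]
\item If $D$ is transparent, then $N$ is not of the form $\tau_I(N_1)$ with $I\neq\emptyset$, or
  $\theta_L^U(N_1)$ with $U\neq A$, or $N_1\pl N_2$ with $N_1$ and $N_2$ both unstable.
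\item If $N$ is unstable, then $D$ is transparent.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The $\tau$-successors of $D[N]$ are unstable, and display $2^{|A|}$ different sets of visible
initial actions. By (T1) and (T2), the same holds for the $\tau$-successors of $N$. As $A$ is finite,
one of them has all of $A$ among its initial actions. This excludes the first two forms, since a term
$\tau_I(M)$ has no initial action in $I$, and an unstable term $\theta_L^U(M)$ has no visible initial
action outside $U$.

Suppose $N$ has the third form. Whenever $N_1\go{\tau}N_1'$ and $N_2\go{\tau}N_2'$, the nodes
$D[N_1'\pl N_2]$ and $D[N_1\pl N_2']$ have the common $\tau$-successor $D[N_1'\pl N_2']$. So they are
nodes at the same word. Each $\tau$-successor of $D[N]$ is of one of these two kinds, and both kinds
occur. Hence all of them are nodes at the same word. This contradicts $2^{|A|}\geq2$.

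(b) Otherwise write $D=D_1[D_2]$, with $D_1$ the largest transparent outer part of $D$. Since static
contexts preserve instability, $D_2[N]$ has one of the forms excluded by (a).
\end{proof}

\begin{lemma}\label{lem:origin}
Let $K$ be a node of depth at most $n-3$, and let $K\go{\tau}D[M']$ have origin $M\go{\tau}M'$. Then
$D$ is transparent. If the transition is not spontaneous, then $M'$ is a constant.
\end{lemma}
\begin{proof}
Suppose $D$ is not transparent, and let $D_1$ be its largest transparent outer part. By
Lemma~\ref{lem:room}(a), and up to symmetry, $D=D_1[D_2\pl N]$ with $N$ unstable and $D_2[M']$ stable.
So the context of $N$ in $D[M']$ is transparent. As $D[M']$ has a $\tau$-path of length $2$, (T1)
gives $N\go{\tau}N'$ with $N'$ unstable.

The derivation of $K\go{\tau}D[M']$ passes through a transition $N_1\pl N\go{\tau}D_2[M']\pl N$ with
$N_1$ unstable. Replacing it by $N_1\pl N\go{\tau}N_1\pl N'$ yields $K\go{\tau}D_1[N_1\pl N']$. This
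target is a node of depth at most $n-2$, contradicting Lemma~\ref{lem:room}(a).

So $D$ is transparent. By Lemma~\ref{lem:room}(a) again, $M'$ is not headed by a $\tau_I$ with
$I\neq\emptyset$. This proves the second claim.
\end{proof}

\paragraph{Locating a constant.}
The term $Y$ has the form $D_0[M_0]$ with $D_0$ static. Here $M_0$ is either a constant, or the body
$G$ of a leaf $\rt.G$ of $E$, with constants for its free variables. The side terms of $D_0$ are
stable, because $K_E$ is stable. So the paths of spontaneous transitions from $Y$ correspond to those
from $M_0$. They have length at most $n$, as $Y$ is a node, and hence at most $k$, by the choice
of $k$.

A $\tau$-path of length $k+1$ from $Y$ therefore contains a transition that is not spontaneous. By
Lemma~\ref{lem:origin}, $Y$ has a $\tau$-path to a node $D[s]$, at a word $w$ with $|w|\leq k+1=n-3$,
where $D$ is transparent and $s$ is a constant. By (T1) there is a transition $s\go{\tau}s'$ such that
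$D[s']$ is a node at $wA$. Again by (T1), $s'$ has a $\tau$-path of length $2$. As $Y$ satisfies (G2),
one has $Y\xb{A}T^{i1}_\varepsilon$ for some $i$. So $D[s']\xb{A}T^{i1}_{wA}$, and $D[s']$ is busy.

\paragraph{Making both bits observable.}
Obtain $\Lambda'$ from $\Lambda$ by adding fresh states $s_0,\dots,s_n$, with transitions
\[s\go{\tau}s_n\go{\tau}\cdots\go{\tau}s_0\qquad\text{and}\qquad
  s_0\go{c}z\quad\text{whenever }c\in A\text{ and }s'\go{c}z.\]
So $s_0$ is a stable state with the visible transitions of $s'$. Call a term \emph{old} if it contains
no fresh constants. Since $s$ was unstable already, by (F2) old terms have the same initial actions in
$\Lambda$ and $\Lambda'$. An induction on derivations now shows that an old term $K$ keeps all its
transitions from $\Lambda$. Each further transition of $K$ has the form $K\go{\tau}D'[s_n]$, where
$D'$ is static and $K\go{\tau}D'[s']$ in $\Lambda$.

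Let $Y'$ be any old term that is a node at $\varepsilon$. Consider a $\tau$-path in $\Lambda'$ from
$Y'$ to a stable term. There are two cases.
\begin{itemize}
\item The path exists in $\Lambda$ already. Then it has length exactly $n$. Its last term has a
  $\rt$-transition in $\Lambda'$ iff it has one in $\Lambda$.
\item The path has a first further transition $K\go{\tau}D'[s_n]$. Then $D'[s']$ is reachable from
  $Y'$ by a $\tau$-path in $\Lambda$. It has a $\tau$-path of length $2$, so it is an unstable node of
  depth at most $n-2$. By Lemma~\ref{lem:room}(b), $D'$ is transparent, in $\Lambda$ and hence in
  $\Lambda'$. By (T1) the path ends in $D'[s_0]$, and has length greater than $n$. By (T3), $D'[s_0]$
  is busy iff $D'[s']$ is busy in $\Lambda'$. As $D'[s']$ is old, this holds iff it is busy in
  $\Lambda$.
\end{itemize}

In $\Lambda'$, the term $Y$ has a $\tau$-path of length $n$ to a stable term with a $\rt$-transition,
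by (G1). It also has a longer $\tau$-path to the stable busy term $D[s_0]$. By \eqref{eq:vary} and
(B6), $K_F\go{\rt}Y'$ in $\Lambda'$ for some $Y'\xb{\emptyset}Y$. By (B4) and (B5), $Y'$ has
$\tau$-paths of these two kinds as well.

The transition $K_F\go{\rt}Y'$ exists in $\Lambda$ too, so $Y'$ is old and a node at $\varepsilon$.
Its first path falls under the first case above, and shows that $Y'$ satisfies (G1) in $\Lambda$. Its
second path falls under the second case, and shows that $Y'$ satisfies (G2) in $\Lambda$. Thus
$Y'\in\Gd$, which completes the proof of Theorem~\ref{thm:ra}.\qed

\section{Concluding remarks}\label{sec:conclusion}

The guardedness hypothesis in the completeness theorem of \cite{vG23} can be dropped, at the price of
one more conditional axiom and the laws of Table~\ref{tab:axioms} for countable sums and parallel
composition. The reactive approximation axiom, on the other hand, cannot be replaced by finitely many
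equation schemes with guarded recursion, unless there are no visible actions.

Theorem~\ref{thm:complete}, like its predecessor, concerns closed expressions. An axiomatisation of
the valid equations between open expressions remains to be found. Theorem~\ref{thm:ra} does not
address equations that employ unguarded recursion or further auxiliary operators. Finally, the proof
of Proposition~\ref{pr:hnf} uses neither RSP nor RA. It may therefore serve as a first step in
removing guardedness from the axiomatisations of branching reactive bisimilarity \cite{RG24a,RG24b},
where in addition one has to deal with infinite sequences of unobservable transitions.

\begin{thebibliography}{99}
\bibitem{ACFI08} L.~Aceto, T.~Chen, W.J.~Fokkink \& A.~Ing\'olfsd\'ottir (2008):
  \emph{On the axiomatisability of priority}. Mathematical Structures in Computer Science 18,
  pp.~5--28.
\bibitem{DHS19} A.~Durier, D.~Hirschkoff \& D.~Sangiorgi (2019):
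  \emph{Divergence and unique solution of equations}. Logical Methods in Computer Science 15(3):12.
  arXiv:1806.11354.
\bibitem{vG21} R.J.~van Glabbeek (2021):
  \emph{Failure trace semantics for a process algebra with time-outs}.
  Logical Methods in Computer Science 17(2). arXiv:2002.10814.
\bibitem{vG23} R.J.~van Glabbeek (2023):
  \emph{Reactive bisimulation semantics for a process algebra with time-outs}. Acta Informatica 60.
  Extended abstract in CONCUR 2020. Section numbers refer to arXiv:2008.11499.
\bibitem{vG25} R.J.~van Glabbeek (2025):
  \emph{Unique solutions of guarded recursive equations}. In: EXPRESS/SOS 2025. arXiv:2510.24206.
\bibitem{GM20} R.J.~van Glabbeek \& C.A.~Middelburg (2020):
  \emph{On infinite guarded recursive specifications in process algebra}. arXiv:2005.00746.
\bibitem{GF20} C.~Grabmayer \& W.J.~Fokkink (2020):
  \emph{A complete proof system for 1-free regular expressions modulo bisimilarity}. In: LICS 2020.
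\bibitem{LY20} X.~Liu \& T.~Yu (2020):
  \emph{Canonical solutions to recursive equations and completeness of equational axiomatisations}.
  In: CONCUR 2020, LIPIcs 171, article 35.
\bibitem{Mi84} R.~Milner (1984):
  \emph{A complete inference system for a class of regular behaviours}.
  Journal of Computer and System Sciences 28, pp.~439--466.
\bibitem{Mo90} F.~Moller (1990):
  \emph{The nonexistence of finite axiomatisations for CCS congruences}. In: LICS 1990.
\bibitem{Pa69} D.~Park (1969):
  \emph{Fixpoint induction and proofs of program properties}. Machine Intelligence 5.
\bibitem{RG24a} G.~Reghem \& R.J.~van Glabbeek (2024):
  \emph{Branching bisimilarity for processes with time-outs}.
  In: CONCUR 2024, LIPIcs 311, article 36. arXiv:2408.10117.
\bibitem{RG24b} G.~Reghem \& R.J.~van Glabbeek (2024):
  \emph{Concrete branching bisimilarity for processes with time-outs}. arXiv:2412.19805.
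\end{thebibliography}
\end{document}
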